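# The square grid is asymptotically extremal for empty pentagons

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An *empty polygon* of a finite planar set $P$ is a subset in strictly convex position whose closed convex hull contains no other point of $P$. Call $P$ *pentagon-free* if it has no empty pentagon. Let $f(k)$ be the largest size of a pentagon-free set with at most $k$ points on a line. The $k\times k$ grid shows that $f(k)\ge k^2$.

Abel et al. [1] proved that $f(k)$ is finite, with a doubly exponential bound. Barát et al. [2] proved the following two theorems, which we shall use.

**(A)** *Every finite set of at least $328\ell^2$ points contains an empty pentagon or $\ell$ collinear points.*

**(B)** *Every finite set containing $8\ell$ points on the boundary of a convex polygon contains an empty pentagon or $\ell$ collinear points.*

Thus $f(k)<328(k+1)^2$. To my knowledge this is the best previous bound, and it is the bound quoted in the 2026 paper [3]. We replace the constant $328$ by the optimal constant $1$ and also determine the linear term.

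**Theorem 1.** *We have $f(k)=k^2+o(k)$. That is, for every $\varepsilon>0$ and all sufficiently large $\ell$, every finite set of at least*
$$(\ell-1)^2+\varepsilon\ell$$
*points in the plane contains an empty pentagon or $\ell$ collinear points.*

We also describe all examples of quadratic size.

**Theorem 2.** *Let $\varepsilon>0$ and let $k$ be sufficiently large. Suppose that $P$ is pentagon-free, has at most $k$ points on a line, and $|P|\ge\varepsilon k^2$. Then, after deleting at most $\varepsilon|P|$ points, $P$ is a projective image of the set of lattice points in a convex polygon.*

The vertices of an empty pentagon are pairwise visible, whereas by parity the grid has no five pairwise visible points. So the number of points needed to force $\ell$ collinear points or five pairwise visible points is also $(\ell-1)^2+o(\ell)$. The previous bound for this case of the big-line-big-clique problem was likewise $328\ell^2$; see [3].

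The proofs use compactness and give no explicit threshold for $\ell$. Section 3 finds a large lattice square in $P$. Section 4 shows that very few points can lie far behind a missing lattice point. Section 5 deduces that almost all of $P$ fills a convex region of the lattice. Section 6 counts the points modulo $k$, refining the pigeonhole argument used by Rabinowitz [7] for convex lattice polygons.

## 2. Basic tools

Throughout, $P$ is pentagon-free.

We identify $(x,y)$ with the ray through $(x,y,1)$ in $\mathbb R^3$, and regard the set of all rays $(X,Y,Z)$ as a sphere. A *change of coordinates* is an invertible linear map of $\mathbb R^3$. The set $P$ always lies in an open hemisphere. Convex hulls are defined by nonnegative linear combinations, so changes of coordinates preserve empty polygons. A point is *finite* if $Z>0$, and is then written $(X/Z,Y/Z)$. After a change of coordinates, some points of $P$ may not be finite.

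We say that $P$ *agrees* with a lattice $\Lambda$ on $B\subset\mathbb R^2$ if $P\cap B=\Lambda\cap B$. A lattice point not in $P$ is *missing*. A *basis* means a basis of $\mathbb Z^2$.

The first lemma is the sector argument of [6, 2]. For related local properties of pentagon-free sets, see [4, 5].

**Lemma 3.** *Let $aa'$ and $bb'$ be opposite sides of an empty quadrilateral. There is no $z\in P$ such that both $za$ and $za'$ cross the open segment $bb'$. In particular, no finite point of $P$ lies strictly between the lines of two opposite sides of an empty parallelogram.*

*Proof.* Such a $z$ extends the quadrilateral to a strictly convex pentagon. Replace $z$ by a point of $P$ in the triangle $zbb'$ that is off the line $bb'$ and nearest to it. The resulting pentagon is empty. ∎

The *cone* of an empty triangle $zab$ with *base* $ab$ is the open angle at $z$ spanned by $a$ and $b$. On the sphere, it is an intersection of two open hemispheres.

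**Lemma 4.** *Let $U$ be the cone of an empty triangle with base $ab$. If $P\cap U\ne\emptyset$, there is exactly one $w\in P\cap U$ for which $abw$ is empty. It lies in the triangle $aby$ for every $y\in P\cap U$.*

We call $w$ the *tip* of $U$.

*Proof.* Every triangle $aby$ with $y\in P\cap U$ contains such a point $w$, so it suffices to prove uniqueness. Two such points $w,w'$ form a strictly convex quadrilateral with $a,b$. Choose them so that this quadrilateral is inclusion-minimal. If it contained another point $y\in P$, the triangle $aby$ would contain a third such point, giving a smaller quadrilateral. So it is empty, and together with $z$ it forms an empty pentagon. ∎

**Lemma 5.** *Let $U_1,U_2$ be cones of empty triangles with bases $s_1,s_2$. Let $y\in P\cap U_1\cap U_2$ and $T_i=\operatorname{conv}(s_i\cup\{y\})$. Suppose that no line through $y$ meets both bases. Suppose also that, for $i=1,2$, every point of $P\cap(T_i\setminus s_i)$ lies in $U_1\cap U_2$ and outside $\operatorname{conv}(s_1\cup s_2)$. Then $y$ is the tip of $U_1$.*

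*Proof.* The tips $w_i$ lie in $T_i\setminus s_i$, hence in both cones. Therefore $w_1\in\operatorname{conv}(s_1\cup\{w_2\})$ and $w_2\in\operatorname{conv}(s_2\cup\{w_1\})$. If $w_1\ne w_2$, this forces both into $\operatorname{conv}(s_1\cup s_2)$, which is excluded. So $w_1=w_2\in T_1\cap T_2=\{y\}$. ∎

For a lattice point $p$ and a basis $u,v$, let $\Delta_p(u,v)$ be the triangle with vertices $p-u-v$, $p-u$, $p-v$ and base $[p-u,p-v]$. Let $U_p(u,v)$ be its cone. The lattice points in this cone are the points $p+\alpha u+\beta v$ with integers $\alpha,\beta\ge0$.

**Lemma 6.** *Suppose that $\Delta_p(u,v)$ and $\Delta_p(u,u+v)$ are empty triangles of $P$, and that some $y\in P$ lies in both their cones. Then the two cones have the same tip.*

*Proof.* Take $p=0$, $u=(1,0)$ and $v=(0,1)$. The cones are
$$U=\{X>-Z,\ Y>-Z\},\qquad U'=\{Y>-Z,\ X-Y>-Z\}.$$
The base of $U$ lies in the closure of $U'$, and $y\in U'$. By Lemma 4, the tip $w$ of $U$ lies in $U'$. The triangle with vertices $-u,-u-v,w$ is part of the empty quadrilateral with vertices $-u-v,-u,w,-v$. Hence $w$ is the tip of $U'$. ∎

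We use Lemma 6 together with the Euclidean algorithm. Given a direction $\theta$ between $u$ and $v$, repeatedly replace one basis vector by $u+v$, keeping $\theta$ between the two. If $\theta$ is irrational, the directions of both vectors tend to $\theta$, and their determinants with $\theta$ tend to $0$. In particular, every open set of directions contains a basis.

## 3. Finding a lattice square

Let $W(P)$ be the largest integer $d$ such that, in some coordinates, $P$ agrees with $\mathbb Z^2$ on $[0,d]^2$.

**Proposition 7.** *For every $d$ there is $C$ such that $W(P)\ge d$ whenever $P$ has at most $k$ points on a line and $|P|\ge Ck$.*

*Proof.* Assume $d\ge10$, and put
$$K=2d^2,\qquad t=2^{d+5}(K+1),\qquad s=2t+d.$$
Take $m$ large in terms of $s$, and then $C$ large in terms of $m$.

**Step 1: a stack of straight rows.** By (A), some line meets $P$ in a set $L_0$ of at least $m$ points. One of its open sides contains at least $(|P|-k)/2$ points. Let $L_1,L_2,\dots$ be the convex layers of these points, obtained by repeatedly removing all points on the boundary of the convex hull. By (B), each layer has fewer than $8(k+1)$ points, so there are at least $s+2$ layers.

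An *edge* of a layer joins consecutive points. A point is *beyond* an edge if it lies strictly on the outer side of the edge's line. A median point of $L_0$ is beyond some edge $cc'$ of $L_{s+1}$. Hence so is a set $R$ of at least $m/2$ consecutive points of $L_0$. Let $\Omega_j$ be the closed angle at $c$ spanned by $R$ after its first and last $j2^s$ points are deleted.

We need two facts for $1\le i\le s$. Both adapt arguments from [2, Section 2].

(a) *A subangle of $\Omega_0$ containing $j$ points of $L_{i-1}$ contains at least $\lfloor j/2\rfloor$ points of $L_i$.*

It suffices to show that the angle spanned by consecutive points $a,a'$ of $L_{i-1}$ meets $L_i$. Otherwise $ca$ and $ca'$ cross the same open edge $bb'$ of $L_i$. The points $a,a',b,b'$ then form an empty quadrilateral, contrary to Lemma 3.

(b) *Consecutive points of $L_i$ that are all beyond one edge $bb'$ of $L_{i+1}$ are collinear.*

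Otherwise take three consecutive noncollinear ones, $a,a',a''$. Together with $b,b'$, they lie on the boundary of the part of $\operatorname{conv}L_i$ cut off by the line $bb'$. No three of the five are collinear, since $b,b'$ are interior to $\operatorname{conv}L_i$. Their hull meets $\operatorname{conv}L_{i+1}$ only in $bb'$, and meets the boundary of $\operatorname{conv}L_i$ only in $aa'\cup a'a''$. So they form an empty pentagon, a contradiction.

By (a), both components of $\Omega_j\setminus\Omega_{j+1}$ meet each of $L_0,\dots,L_s$. By (b), $L_s\cap\Omega_0$ is collinear. If $L_i\cap\Omega_{s-i}$ is collinear, the boundary of $\operatorname{conv}L_i$ crosses $\Omega_{s-i+1}$ in a straight segment. Then $L_{i-1}\cap\Omega_{s-i+1}$ is collinear too.

Thus the *rows* $L_i\cap\Omega_s$, for $0\le i\le s$, lie on disjoint segments crossing $\Omega_s$. There are no points of $P$ in $\Omega_s$ between consecutive segments. Every row has points on both sides of $\Omega=\Omega_{s+1}$. Put $A_i=L_i\cap\Omega$ and $N_i=|A_i|$. By (a) and the choice of $m$, we have $N_i\ge s^2$. Order all rows by angle about $c$.

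**Step 2: concavity.** Fix $0<i<s$. For $(a,b)\in A_{i-1}\times A_{i+1}$, let $\chi(a,b)$ be the point where $ab$ crosses the segment of row $i$. It is strictly increasing in each argument. A *step* replaces $a$ or $b$ by its successor, and so moves $\chi$ across a closed interval. This interval meets $A_i$. Otherwise it would lie in an open edge of row $i$, contrary to Lemma 3.

Define the weight of a step by counting the points of $A_i$ in its interval, endpoints once and interior points twice. Call the step *regular* if its weight is $1$. A path of steps from the first pair to the last has $N_{i-1}+N_{i+1}-2$ steps and total weight at most $2N_i$. So its number of irregular steps is at most
$$D_i=2N_i-N_{i-1}-N_{i+1}+2.$$
In particular $D_i\ge0$.

The positive sequence $g_i=N_i+i(s-i)$ satisfies $2g_i-g_{i-1}-g_{i+1}=D_i$, so it is concave. Consequently
$$g_{t+1}-g_t\le g_t/t,\qquad g_{t+d}\le2g_t,\qquad g_{t+d-1}-g_{t+d}\le g_{t+d}/t.$$
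Telescoping gives
$$\sum_{i=t+1}^{t+d-1}D_i\le \frac{3g_t}{t}\le\frac{6N_t}{t}.\tag{1}$$

**Step 3: a regular window.** Take $\lfloor16N_t/t\rfloor$ disjoint groups of $2^{d+1}(K+1)$ consecutive points of $A_t$. Bisect each group by a ray from $c$ that avoids all row points. By (a), the angle spanned by a group contains at least $K+1$ points on each side of this ray in each of the rows $t,\dots,t+d$.

For fixed $i$, any choice of one step inside each of several such angles can be completed to a path. By (1), some angle therefore contains no irregular step for any $t<i<t+d$.

Index row $t+y$ as $p_y(x)$, with the bisecting ray of this angle between $p_y(0)$ and $p_y(1)$. Assign position $x$ to $p_y(x)$, and position $x+\frac12$ to the open edge following it. A regular step increases the position of $\chi$ by exactly $\frac12$. So there is an integer $e_y$ such that, for $|a|,|b|\le K$, the position of $\chi(p_{y-1}(a),p_{y+1}(b))$ is $(a+b+e_y)/2$. Taking $a=b=0$ and $a=b=1$ shows that $|e_y|\le1$.

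Define $o_0=o_1=0$ and $o_{y+1}=2o_y-o_{y-1}-e_y$, so that $|o_y|\le d^2$. The points $q(x,y)=p_y(x+o_y)$ then satisfy
$$q\big(\tfrac{a+b}2,y\big)\text{ lies between }q(a,y-1)\text{ and }q(b,y+1)\tag{2}$$
whenever $0<y<d$, $|a|,|b|\le d^2$, and $a+b$ is even.

**Step 4: rigidity.** Let $l_y$ be the line of the points $q(\cdot,y)$. Let $(\alpha,\beta,\gamma)$ be $(2,1,0)$ or $(1,2,3)$. Project $l_\beta$ to $l_\alpha$ from $q(0,\gamma)$, and project back from $q(2,\gamma)$. By (2), the resulting projectivity $\tau_\beta$ of $l_\beta$ sends $q(x,\beta)$ to $q(x+1,\beta)$ for $|x|\le d$. Its fixed points are exactly $l_\beta\cap l_\alpha$ and $l_\beta\cap l_\gamma$.

Composing the two projections in the other order sends $q(2x,\alpha)$ to $q(2x+2,\alpha)$. This composition is therefore $\tau_\alpha^2$. Its fixed points are exactly $l_\alpha\cap l_\beta$ and $l_\alpha\cap l_\gamma$.

A fixed point of $\tau_\alpha$ is also fixed by $\tau_\alpha^2$. Hence $l_0\cap l_1$ lies on $l_2$ or $l_3$, and $l_2\cap l_3$ lies on $l_0$ or $l_1$. Two different triples of these four lines are concurrent, so all four pass through one point. This point is the only fixed point of $\tau_1$ and of $\tau_2$.

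Choose projective coordinates with $q(x,y)=(x,y)$ for $x\in\{0,1\}$ and $y\in\{1,2\}$. The common point is now at infinity, so $\tau_1$ and $\tau_2$ are translations by $(1,0)$. Thus $q(x,y)=(x,y)$ for $0\le x\le d$ and $y\in\{1,2\}$. By (2), each point of an adjacent row with $0\le x\le d$ is the intersection of two lines through known points. By induction, $q(x,y)=(x,y)$ for all $0\le x,y\le d$.

Finally, lift the projective map to a linear map. It sends the vector of $q(x,y)$ to a nonzero multiple of $(x,y,1)$. Betweenness along rows and columns forces all these multiples to have the same sign, which we take to be positive. The square $[0,d]^2$ is then the convex hull of the four corner points. By Step 1, $P$ agrees with $\mathbb Z^2$ on it. ∎

## 4. Points behind a missing lattice point

Suppose that $P$ agrees with $\mathbb Z^2$ on $[0,2]\times[-h,h]$, where $h$ is an integer. By Lemma 3, every finite point of $P$ with $|y|\le h$ lies on a *row* $y=j$ with $j\in\mathbb Z$. Let $r_j$ be the largest integer such that $P$ agrees with $\mathbb Z^2$ on $[0,r_j]\times\{j\}$.

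**Lemma 8.** *For $|j|\le h-2$, we have $r_{j-1}+r_{j+1}\le2r_j+2$.*

*Proof.* Suppose not. By symmetry assume $r_{j-1}\ge r_j+2$. For $x\in\{r_j,r_j+1\}$, write $x=2b-a$ with $a\in\{0,1\}$. The segments $[a,a+1]$ on row $j-2$ and $[b,b+1]$ on row $j-1$ span an empty parallelogram. By Lemma 3, row $j$ has no point of $P$ in $(x,x+1)$. By the maximality of $r_j$, it has none in $(r_j,r_j+2)$.

Now choose integers $0\le a<r_{j-1}$ and $0\le b<r_{j+1}$ with $a+b=2r_j+1$. The points
$$(a,j-1),\ (a+1,j-1),\ (b+1,j+1),\ (b,j+1),\ (r_j,j)$$
form a strictly convex pentagon that meets row $j$ in $[r_j,r_j+\frac32]$. It is empty, a contradiction. ∎

Put $M=10^6$.

**Lemma 9.** *Suppose that $h\ge10$, $\sigma\ge1$, $r_0\ge M\sigma$, and $r_j\ge r_0-\sigma|j|$ for $|j|\le10$. Then at most five points of $P$ satisfy*
$$X-r_0Z\ge M\sigma(|Y|+|Z|).\tag{3}$$

*Proof.* Translate horizontally so that $r_0=0$. Put $T=\lceil80\sigma\rceil$ and $L=3000T$. Lemma 8 gives $r_j-r_{j-1}\le\sigma+2j$ for $1\le j\le8$, and symmetrically for negative $j$. So for $|j|\le8$ we have $|r_j|\le T$, and row $j$ agrees with the lattice on $[-L,r_j]$.

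For $|j|\le6$, row $j$ has no point of $P$ in $(r_j,r_j+2)$. This follows from the parallelogram argument of Lemma 8, now with $b=-T-1$ and $a=2b-x$.

*The effect of a gap.* Suppose that $g<g'$ are consecutive finite points of $P$ on row $j$, where $|j|\le6$, $g'-g\ge2$, and $-T\le g\le A$ for some $A\ge T$. We claim that
$$\text{no other row }j'\text{ with }|j'|\le6\text{ has a point of }P\text{ in }(37A,\ g'+L/2].\tag{4}$$
By symmetry let $j'=j+i$ with $1\le i\le12$. For each integer $a\in[-L,-T-1]$, the segment $[a,a+1]$ on row $j-1$ spans an empty quadrilateral with $[g,g']$. By Lemma 3, row $j'$ has no point of $P$ in
$$\big((i+1)g-ia,\ \ (i+1)g'-i(a+1)\big).$$
These intervals overlap for consecutive $a$, and their union contains the interval in (4).

Call a row *long* if it has a finite point of $P$ with $x>37T$. Suppose two rows with $|j|\le6$ are long. Apply (4) with $A=T$ to the gaps following their points $r_j$. Neither row then has a point in $(37T,1499T]$. So each has a gap with $-T\le g\le37T$ and $g'>1499T$. Apply (4) with $A=37T$ to a gap whose right end is the larger. This excludes the right end of the other gap, a contradiction.

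So at most one of these rows is long. Hence there are two values $c\in\{-5,0,5\}$ for which none of the rows $c-1,c,c+1$ is long. Every point satisfying (3), other than $(1,0,0)$, has $|Y-cZ|>2|Z|$ for one of these two values. It suffices to show that each value of $c$ and each sign of $Y-cZ$ accounts for at most one point of $P$.

*Two cones.* Translate vertically and reflect so that $c=0$ and the sign is positive. A point $y=(X_0,Y_0,Z_0)\in P$ under consideration now satisfies
$$Y_0>2|Z_0|,\qquad X_0\ge2000TY_0.$$
For $i=\pm1$, let $(b_i,i)$ be the last finite point of $P$ on row $i$, so $-T\le b_i\le37T$. The triangle with vertex $(-T-1,i-1)$ and base $s_i=[(-T,i-1),(b_i,i)]$ is empty. Its cone is
$$U_i=\{Y>(i-1)Z,\ \ X+(T+1)Z>(b_i+T+1)(Y-(i-1)Z)\}.$$
Both cones contain $y$. We verify the other hypotheses of Lemma 5.

A line meeting both bases is contained in $\{|X|\le38T(|Y|+|Z|)\}$, so it misses $y$.

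Let $u=(X,Y,Z)\in P$ lie in $\operatorname{conv}(s_i\cup\{y\})\setminus s_i$. Write $u=y+\lambda(x',y',1)$ with $(x',y')\in s_i$ and $\lambda\ge0$. Then $u\in U_i$. If $Y<(i+1)Z$, then $u$ is a finite point on row $i$ to the right of $b_i$, which is impossible. Hence $Y\ge(i+1)Z$, which gives $\lambda\le2Y_0$. Therefore $X\ge1998TY_0$ and $|Y|+|Z|\le7.5Y_0$, so
$$X>200T(|Y|+|Z|).\tag{5}$$

By (5), $u$ is outside $\operatorname{conv}(s_{-1}\cup s_1)$ and satisfies the second defining inequality of both cones. Also $Y+2Z>0$, since this holds at $y$ and holds weakly on both bases. Finally, $Y>0$. This is immediate for $i=1$. For $i=-1$ we have shown $Y\ge0$, and equality would make row $0$ long by (5).

By Lemma 5, $y$ is the tip of $U_1$, so it is unique. ∎

**Lemma 10.** *Let $\Gamma\subset\mathbb R^2$ be an open angle at the origin, smaller than $\pi$, and let $\theta\in\Gamma$. Let $P_n$ be pentagon-free sets not containing the origin. Suppose that on each bounded subset of $-\Gamma$, the set $P_n$ agrees with $\mathbb Z^2$ for all large $n$. Then one cannot choose six distinct points of each $P_n$ that all converge to $(\theta,0)$.*

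*Proof.* Suppose first that $\theta$ has rational direction. Change basis so that its direction is $(1,0)$. For some positive integer $\sigma$, the angle $-\Gamma$ contains all nonzero points with $x\le-\sigma|y|$. Apply Lemma 9 with the rows starting at $x=-2M\sigma$. It gives a fixed neighbourhood of $(1,0,0)$ containing at most five points of $P_n$ for large $n$.

Now let $\theta$ be irrational, and suppose that $y_n\in P_n$ tends to $(\theta,0)$. Take a basis in $\Gamma$. Every strip between adjacent lattice lines parallel to a basis vector contains a fundamental parallelogram in $-\Gamma$. By Lemma 3, every bounded part of $P_n$ therefore lies in $\mathbb Z^2$ for large $n$. Pass to a subsequence along which every lattice point is eventually present or eventually missing. Below, "present" and "missing" refer to this eventual status.

*Claim.* Let $C$ be the closed angle spanned by a basis $u,v$, with $\theta$ in its interior. If $p$ is the only missing point of $p-C$, then every lattice point of $p+C$ is missing.

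Suppose that some lattice point of $p+C$ is present. By Lemma 4, the tip of $U_p(u,v)$ stays in a fixed bounded triangle. Along a subsequence it is a fixed lattice point $w\ne p$. Run the Euclidean algorithm towards $\theta$. By Lemma 6, for each basis $u',v'$ that arises, $w$ is the tip of $U_p(u',v')$ for large $n$. So $w\in\operatorname{conv}\{p-u',p-v',y_n\}$. Letting $n\to\infty$ gives
$$|\det(w-p,\theta)|\le\max\{|\det(u',\theta)|,|\det(v',\theta)|\}.$$
The right side tends to $0$ along the algorithm. Thus $\theta$ is parallel to the nonzero integer vector $w-p$, a contradiction. This proves the claim.

Choose two such angles $C_1,C_2$, with $C_1\setminus\{0\}\subset\Gamma$ and $C_2\setminus\{0\}\subset\operatorname{int}C_1$. By the claim, all lattice points of $C_1$ are missing. Order $\mathbb Z^2$ by $p\le q$ if $q-p\in C_2$. Each set $(q-C_2)\setminus(-C_1)$ is bounded, so every missing point lies above a minimal missing point. Finitely many translates of $C_2$ cannot cover $C_1\cap\mathbb Z^2$. Hence there are infinitely many minimal missing points.

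These points are pairwise incomparable, so $\det(\cdot,\theta)$ is unbounded on them. Let $u,v$ span $C_2$. Choose two minimal missing points $p_1,p_2$ such that no line of direction $\theta$ meets both bases $s_i=[p_i-u,p_i-v]$. By the claim, the points of $P_n$ in $U_i=U_{p_i}(u,v)$ leave every bounded set. So the points of $P_n$ in $\operatorname{conv}(s_i\cup\{y_n\})\setminus s_i$ converge uniformly to $(\theta,0)$, which lies in the open set $U_1\cap U_2$.

For large $n$, Lemma 5 shows that $y_n$ is the tip of $U_1$. So not even two distinct points can converge to $(\theta,0)$. ∎

## 5. The limit shape

Let $P_n$ be pentagon-free sets with $W_n=W(P_n)\to\infty$. Let $Q_n$ be the image of $P_n$ under $(X,Y,Z)\mapsto(X,Y,W_nZ)$, and put $\Lambda_n=\mathbb Z^2/W_n$. Assume coordinates are chosen so that $Q_n$ agrees with $\Lambda_n$ on a fixed disc about the origin for all large $n$. This is possible by the definition of $W_n$.

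Pass to a subsequence along which $|Q_n\cap O|$ has a finite or infinite limit for every $O$ in a countable base of the sphere. Define two sets:

- $G$ consists of the finite points having a neighbourhood on which $Q_n$ agrees with $\Lambda_n$ for all large $n$.
- $H$ consists of the points of the sphere all of whose neighbourhoods $O$ satisfy $|Q_n\cap O|\to\infty$.

Then $G$ is open, $H$ is closed, and $G\subset H$. On a compact subset of $G$, the set $Q_n$ agrees with $\Lambda_n$ for large $n$. A compact set disjoint from $H$ contains $O(1)$ points of $Q_n$.

**Proposition 11.**

1. *For every bounded $B\subset\mathbb R^2$, we have $Q_n\cap B\subset\Lambda_n$ for large $n$.*
2. *$G$ is convex, and $H$ is its closure in the sphere.*
3. *The nonfinite points of $H$, if any, are among $(\pm\theta,0)$ for a single rational direction $\theta$.*

*Proof.* Given a finite point $q$, choose a basis such that both lines through $q$ in the basis directions meet $G$. For large $n$, a point near $q$ that is not in $\Lambda_n$ lies in an open lattice strip containing an empty parallelogram in $G$. Lemma 3 and compactness give (1).

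The main step is the following claim.

*If $o\in G$ and $q\in H\setminus\{o\}$, then all finite points of the open arc from $o$ to $q$ lie in $G$.*

The arc is well defined. Indeed, $\operatorname{conv}Q_n$ contains a fixed neighbourhood of $o$ and contains no antipodal pair, so $q$ is not antipodal to $o$.

Take a short closed segment $\beta\subset G$ centred at $o$ and transverse to the arc. For a finite point $t$ on the open arc, put $\Delta(t)=\operatorname{conv}(\beta\cup\{t\})$. These triangles increase as $t$ moves along the arc. By (1), it suffices to show that each fixed $\Delta(t')$ contains no missing point of $\Lambda_n$ for large $n$.

Suppose otherwise. Along a subsequence, let $\Delta(t_n)\subset\Delta(t')$ be the first triangle containing a missing point $p_n$. Then $Q_n$ agrees with $\Lambda_n$ on its interior. We may assume $t_n\to t$ and $p_n\to p$. Since $\beta\subset G$, we have $t\ne o$, and $p$ lies on the boundary of $\Delta(t)$ but not on $\beta$.

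Write $q=(X,Y,Z)$ and $\theta=(X,Y)-Zp$. Consider a homogeneous linear functional that vanishes on a side of $\Delta(t)$ through $p$ and is negative inside $\Delta(t)$. It is negative at $o$ and zero at $t$, so it is positive at $q$. It is therefore positive at $(\theta,0)$. Hence $p-\delta\theta$ is interior to $\Delta(t)$ for small $\delta>0$.

A fixed small disc about $p-\delta\theta$ lies in the interior of $\Delta(t_n)$ for large $n$. So does its convex hull with $p_n$, apart from $p_n$ itself. Translate $p_n$ to the origin and magnify by $W_n$. The hypotheses of Lemma 10 now hold for a small angle $\Gamma$ about $\theta$. Points converging to $q$ become points converging to $(\theta,0)$. This contradicts $q\in H$ and proves the claim.

Since $G\subset H$, the claim shows that $G$ is convex. It also shows that every point of $H$ with $Z\ge0$ is in the closure of $G$.

By the maximality of $W_n$, the set $G$ contains no translate of a parallelogram spanned by $2u,2v$ for a basis $u,v$. So it cannot contain rays in two nonparallel directions. A point of $H$ with $Z<0$ would give such rays, by applying the claim to different points $o$. Two nonantipodal points of $H$ with $Z=0$ would do the same.

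Finally, if $(\theta,0)\in H$, then $G$ contains a half-strip of direction $\theta$. For irrational $\theta$, the Euclidean algorithm would give a forbidden parallelogram inside it. ∎

From now on, suppose that $P_n$ has at most $k_n$ points on a line, where
$$k_n\to\infty,\qquad |P_n|\ge\varepsilon k_n^2$$
for a fixed $\varepsilon>0$. Proposition 7 gives $W_n\to\infty$, so the construction above applies. We often omit the index $n$.

**Proposition 12.** *Under these assumptions, $G$ is bounded.*

*Proof.* Suppose not. After a fixed change of basis, $G$ is unbounded in a horizontal direction. Take $h=4\lfloor cW\rfloor$, where $c>0$ is such that $[-9c,9c]^2\subset G$. Define $r_j\ge2h$ for $|j|\le2h$ as in Section 4, and put
$$\sigma^+=\min_{|j|<h}\frac{r_j}{h-|j|}\ge2.$$
Let $j_0$ attain the minimum. Then $r_{j_0+i}\ge r_{j_0}-\sigma^+|i|$ for $|i|\le10$.

We also have $r_{j_0}\ge M\sigma^+$ for large $n$. This is clear if $j_0=0$. If $j_0>0$, then $r_{j_0}-r_{j_0-1}\le-\sigma^+$, and Lemma 8 gives
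$$2h\le r_{j_0+M}\le r_{j_0}-M\sigma^++M(M+1).$$
The case $j_0<0$ is symmetric.

Apply Lemma 9 at row $j_0$. Since $r_{j_0}\le\sigma^+h$, at most five points of $P$ satisfy $X\ge(M+1)\sigma^+(|Y|+h|Z|)$. Define $\sigma^-$ in the same way towards the left, and put $\sigma=\max\{\sigma^+,\sigma^-\}$. All but ten points of $P$ satisfy
$$|X|<(M+1)\sigma(|Y|+h|Z|).\tag{6}$$
By reflection assume $\sigma=\sigma^+$. Then $\sigma h\le r_0\le k$, and $P$ agrees with $\mathbb Z^2$ on
$$[0,\sigma h/2]\times[-h/2,h/2].\tag{7}$$
Also $\sigma\to\infty$, since $G$ is convex and horizontally unbounded.

Put $X'=X-\lfloor\sigma h/4\rfloor Z$ and $Y^\pm=Y\mp(h/4)Z$. One of $|Y^\pm|$ equals $|Y|+h|Z|/4$. So (6) implies $|X'|\le4(M+2)\sigma|Y^\pm|$ for one choice of sign. The points satisfying (6) are therefore covered by the $O(\sigma)$ double wedges
$$|X'-JY^\pm|\le|Y^\pm|,\qquad J\in\mathbb Z,\quad |J|\le4(M+2)\sigma.$$

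For each $n$, choose the wedge containing the most points of $P$, and use $(X'-JY^\pm,Y^\pm,Z)$ as new coordinates. These preserve the lattice, and the wedge becomes $\{|X|\le|Y|\}$. By (7), there is a constant $c'>0$ such that $P$ now agrees with $\mathbb Z^2$ on
$$[-\sigma h/8,\sigma h/8]\times[-c'h,c'h].$$

Apply Proposition 11 in these new coordinates, passing to a subsequence. The new set $G$ contains the horizontal axis. So the only nonfinite points of the new set $H$ are $(\pm1,0,0)$, which are outside the wedge. The wedge therefore contains $O(1)$ points of $Q_n$ outside some fixed disc. It contains $O(W^2)$ points inside that disc, by Proposition 11(1). Consequently
$$|P|=O(\sigma W^2)=O(k^2/\sigma)=o(k^2),$$
a contradiction. ∎

It follows that $|P|=O(W^2)$. Since $W<k$ and $|P|\ge\varepsilon k^2$, we may pass to a subsequence along which $W/k$ has a positive limit. We now scale by $k$ instead of $W$. Write $Q=P/k$ and $\Lambda=\mathbb Z^2/k$, and rescale $G$ accordingly. Then $G$ is a bounded open convex set containing the origin, with the following properties for large $n$.

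- **(i)** $Q$ agrees with $\Lambda$ on any fixed compact subset of $G$.
- **(ii)** The points of $Q$ in any fixed bounded set belong to $\Lambda$.
- **(iii)** Only $O(1)$ points of $Q$ lie outside any fixed neighbourhood of $\overline G$.

In particular,
$$|P|=(\operatorname{area}G+o(1))k^2.\tag{8}$$

**Proof of Theorem 2.** Apply the above to a sequence of counterexamples with $k\to\infty$. Take a closed convex polygon in $G$ of area greater than $(1-\varepsilon/2)\operatorname{area}G$. By (i) and (8), its lattice points belong to $Q$ and account for all but at most $\varepsilon|P|$ points. This is a contradiction. ∎

## 6. Proof of Theorem 1

Suppose that, for some $\gamma>0$, there is a sequence of pentagon-free sets $P$ with at most $k$ points on a line, $k\to\infty$, and
$$|P|\ge k^2+\gamma k.\tag{9}$$
Obtain $G$ with properties (i)–(iii).

### Safe points

Fix $R$ such that $\overline G$ lies in the open disc of radius $R$ about the origin. By (ii), all points of $P$ within distance $2Rk$ of the origin are lattice points. Fix $D$ such that every primitive vector $v$ with $|v|\le2R$ extends to a basis $v,v'$ with $2(|v|+|v'|)\le D$.

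Call a lattice point *safe* if it can be joined to the origin, within the disc of radius $Rk$, by a path that has no missing point within distance $D$. We use the same word for the corresponding point of $Q$.

**Lemma 13.** *No two distinct safe points are congruent modulo $k$.*

*Proof.* Two such points differ by $jkv$, where $j\ge1$ and $v$ is primitive with $|v|\le2R$. Use coordinates in the basis $v,v'$. Consider the lattice cells met by the two paths to the origin. Following their edges gives a unit-step lattice path between the two points. Every vertex of this path belongs to $P$, as do its neighbours directly above and below.

We show by induction on length that if the ends of such a path are on the same row, then all lattice points between them belong to $P$. This gives $k+1$ collinear points, a contradiction.

Paths of length at most one are trivial. If an inner vertex lies on the row, split the path there. Otherwise we may assume that the ends are $(0,0)$ and $(d,0)$, with $d>0$, and that the rest of the path lies below them. By induction, $(0,-1),\dots,(d,-1)\in P$.

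Suppose that $(t,0)$ is missing, where by symmetry $1\le t\le d/2$. Let $g<t<g'$ be the consecutive points of $P$ around it on row $0$. They form an empty quadrilateral with $(2t-1,-1)$ and $(2t,-1)$. The segments from $(0,1)$ to these last two points cross row $0$ at $t-\frac12$ and $t$. Both crossings lie in $(g,g')$, contrary to Lemma 3. ∎

**Lemma 14.** *For every $q\in\partial G$ and $\eta>0$, some neighbourhood of $q$ contains at most $\eta k$ unsafe points of $Q$ for all large $n$.*

*Proof.* Choose a basis whose two negatives point from $q$ into $G$. Use coordinates in this basis, with the coordinatewise order. For small $\delta>0$, the box $q+[-\delta,0]^2$ lies in $G$ apart from $q$. Hence there is $0<\delta'<\delta/10$ such that every missing point in
$$B=k\big(q+[-\delta,\delta']^2\big)$$
lies in
$$B'=k\big(q+(-\delta/10,\delta']^2\big).$$
Let $p_1,\dots,p_m$ be the minimal missing points of $B$, listed by increasing first coordinate. Their second coordinates decrease, and $m=O(\delta k)$. In this proof, implied constants may depend on the basis and on $D$, but not on $\delta$.

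We claim that the points $y\in P\cap B$ with $y\ge p_i$ lie on one line through $p_i$. Write $p=p_i$. Let $w\ne p$ be the tip of $U_p((1,0),(0,1))$, which is a lattice point. Given $y$, run the Euclidean algorithm until $y-p$ is a multiple of a basis vector.

Every new basis vector is at most $y-p$ coordinatewise. So all triangles $\Delta_p(u,v)$ that arise have their vertices in $B$ and below $p$. They are therefore empty triangles of $P$. By Lemma 6, the tip remains $w$ throughout. At the end, say $y=p+\alpha u$. The point $w$ lies in $U_p(u,v)$ and in the triangle with vertices $p-u,p-v,y$. So the $v$-coordinate of $w-p$ is an integer in $(-1,0]$, and hence is $0$. Thus $y$ lies on the line $pw$, as claimed.

A point above two of the $p_i$ is above two consecutive ones. Their lines are distinct, since they have nonnegative direction vectors and $p_i,p_{i+1}$ are incomparable. This accounts for at most $m-1$ points of $P\cap B$.

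The points above $p_i$ alone are collinear and lie in a box. Its width is the next horizontal step of the staircase $p_1,\dots,p_m$, and its height is the preceding vertical step; the first and last boxes end at the boundary of $B$. The widths and heights sum to $O(\delta k)$. Altogether, $O(\delta k)$ points of $P\cap B$ lie above a missing point of $B$.

Let $F$ be the set of lattice points of $B$ that are not above, or equal to, a missing point of $B$. Take a sufficiently large constant integer $D'$. If $x\in B'$ and $x+(D',D')\in F$, then $x$ is safe. Indeed, go from $x$ to $x-(\delta k/2,\delta k/2)$, and then straight to the origin. The first segment is protected by the definition of $F$, and the second by (i).

On each diagonal, at most $D'$ points $x\in F$ have $x+(D',D')\notin F$. So $B'$ contains $O(\delta k)$ unsafe points of $P$. Now take $\delta$ small. ∎

### The tiling

No two points of $G$ differ by a nonzero integer vector. Otherwise, by openness, convexity and (i), $P$ would contain $k+1$ collinear points. So the integer translates of $G$ are disjoint. By (8) and (9), $\operatorname{area}G\ge1$. Hence the integer translates of $\overline G$ tile the plane.

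Let $V$ be the set of points of $\partial G$ that belong to at least three tiles. It is finite, because three convex bodies with disjoint interiors share at most one point. Let $\pi:\mathbb R^2\to\mathbb R^2/\mathbb Z^2$ be the projection.

A point $q\in\partial G\setminus V$ belongs to exactly one other tile, $\overline G+v(q)$. The vector $v(q)$ is locally constant. Near $q$, the two tiles are complementary half-discs. Thus $q$ and $q-v(q)$ are interior points of opposite parallel sides of $\overline G$, and the open chord between them lies in $G$. In particular, $v(q)$ is primitive.

The closed chord projects to a circle $C_q$ on the torus. It has two properties.

- Of the parallel lines forming $\pi^{-1}(C_q)$, only the line of the chord meets $\overline G$. This is because interior points of the chord have no other representative in $\overline G$, and $q$ has only the other representative $q-v(q)$.
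- Two distinct circles $C_q,C_{q'}$ meet only in $\pi(G)$. Any other common point would force $\pi(q)=\pi(q')$, and then the two chords coincide.

### Counting residue classes

Fix $0<\eta<\gamma$. Let $N$ be the union of the open discs of radius $\rho$ about the points of $V$. By Lemma 14, for small $\rho$ the set $N$ contains at most $\eta k$ unsafe points of $Q$. Take $\rho$ also so small that every point of $V+\mathbb Z^2$ within distance $2\rho$ of $\overline G$ belongs to $V$.

Let $E$ be the compact set of points of $\partial G$ at distance at least $\rho/2$ from $V$. Consider the family of circles $\mathcal C=\{C_q:q\in E\}$. Together with $\pi(N)$, they cover a neighbourhood of $\pi(\partial G)$. Parallel circles are equal or disjoint, and the pairs in $E\times E$ giving nonparallel circles form a compact set. So there is a compact set $K\subset\pi(G)$ containing

- every point outside $\pi(N)\cup\bigcup\mathcal C$, and
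- every point on two distinct circles of $\mathcal C$.

Choose $0<\delta<\rho$ so small that the $\delta$-neighbourhood of $\overline G$ contains only one lift of each point of $K$, and meets only one line of $\pi^{-1}(C)$ for each $C\in\mathcal C$. This is possible by compactness. Let $Q'$ be the part of $Q$ in this neighbourhood. By (ii) and (iii), $Q'\subset\Lambda$ and $|Q'|=|P|-O(1)$.

For each of the $k^2$ classes $c\in\pi(\Lambda)$, let $\mu(c)$ be the number of points of $Q'$ projecting to $c$. Then
$$|Q'|-k^2=\sum_c(\mu(c)-1).\tag{10}$$
By (i), $\mu(c)=1$ for every class $c\in K$.

If a circle $C\in\mathcal C$ contains a class, it contains exactly $k$ classes, since its direction vector is primitive. The points of $Q'$ projecting to $C$ are collinear, so there are at most $k$ of them. Hence
$$\sum_{c\in C}(\mu(c)-1)\le0.$$
A class on two distinct circles has $\mu(c)=1$. So the classes on $\bigcup\mathcal C$ contribute at most $0$ in total to (10).

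Every remaining class lies in $K$ or in $\pi(N)$. A point of $Q'$ projecting into $\pi(N)$ lies in $N$, by the choice of $\rho$. By Lemma 13, each class contains at most one safe point. So the remaining classes contribute at most $\eta k$ to (10).

Therefore $|P|\le k^2+\eta k+O(1)$, contradicting (9). Together with the grid lower bound, this proves Theorem 1. ∎
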